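\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{que}[theorem]{Question}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Comm}{Comm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathrm B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\Def}{\widetilde{\mathrm{Def}}}

\begin{document}
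\title{$K$-theory Spectra and Grothendieck Semirings of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuber computed the Grothendieck ring of the definable sets of an arbitrary module $M$. We compute, again for every module, the ring spectrum $K(M)$ of which this ring is $\pi_0$. It splits into explicit summands, one for each virtual isomorphism class of $pp$-definable groups. We then recover information that group completion discards: we classify definable sets up to definable bijection, and we determine the integral homology of the group of definable permutations of every definable set. The results also hold for one-based groups.
\end{abstract}
\maketitle

\section{Introduction}

Kraj\'{\i}\v{c}ek and Scanlon \cite{KS} attached to a first order structure $M$ the ring $K_0(M)$. It is the ring completion of the semiring $\Def(M)$ of definable sets modulo definable bijections. For a module $M$, Kuber \cite{Kub} proved that $K_0(M)\cong\Z[\overline{\mathcal X}^*]/\mathcal J$, where $\overline{\mathcal X}^*$ is the monoid of $pp$-isomorphism classes of nonempty $pp$-sets and the ideal $\mathcal J$ records finite indices. He deduced Prest's conjecture that $K_0(M)\ne0$ for $M\neq 0$.

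The ring $K_0(M)$ forgets the definable bijections themselves, and it imposes cancellation. To retain the bijections, Banerjee and Kuber \cite{BK1} introduced groups $K_n(M)$, which are the homotopy groups of a spectrum $K(M)$. They computed $K_1$ for free modules over a class of Euclidean domains \cite{BK1} and for a large class of modules over semisimple rings \cite{BK2}. The semiring $\Def(M)$ was found by Perera \cite{Per} for vector spaces. We know of no earlier computation of $K_n(M)$ with $n\geq2$ for an infinite module, nor of $K_1(M)$ or $\Def(M)$ for a general module.

Our main theorem (theorems \ref{main} and \ref{mult}) extends Kuber's theorem to all degrees. For every nonzero module over any unital ring, it gives an equivalence of $E_\infty$-ring spectra
\[
K(M)\ \simeq\ \bigvee_{A}\Big(\colim_{H\le_f A}\Sigma^\infty_+\B H\Big)_{h\Comm(A)}.
\]
Here $A$ runs over the $pp$-definable groups up to virtual isomorphism, and $\Comm(A)$ is the group of $pp$-definable virtual automorphisms of $A$. The colimit is taken over the $pp$-definable subgroups of finite index, along transfer maps. If the theory $T$ of $M$ satisfies $T=T^{\aleph_0}$, the formula becomes $K(M)\simeq\bigvee_A\Sigma^\infty_+\B\Aff(A)$, where $\Aff(A)$ is the group of $pp$-definable affine permutations of $A$.

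We then describe the groupoid of definable sets before group completion. Theorem \ref{semiring} computes $\Def(M)$ for every module. In particular, two definable sets are in definable bijection exactly when they have the same class in $K_0(M)$ and the same dimension, in the sense of definition \ref{dimdef}. Theorem \ref{homology} expresses the homology of the group of definable permutations of any definable set in terms of the summands above and finitely many wreath products. As applications, we characterize the modules satisfying the pigeonhole principle, and we show that $K_1(M)$, unlike $K_0(M)$, is not an invariant of the theory of $M$. We also obtain $K_1(\Z_\Z)\cong(\Z/2)^2$, which corrects the value stated in \cite{BK1}.

The proof of the main theorem is independent of Kuber's, although we use versions of his blocks, bands and colour classes. It has a local step, a linear independence statement coming from Neumann's lemma, and a global step, which writes $K(M)$ as a homotopy colimit over $pp$-sets. The global step is in the spirit of Thomason \cite{Tho} and of the homotopy orbit theorem of \cite{BGMMZ}. The special case $T=T^{\aleph_0}$ is a spectrum-level counterpart of Miller's decomposition of the homology of the universal groupoid of an inverse semigroup \cite[Example 3.10]{Mil}; see also \cite{LM}, and see \cite{Li} for the link between groupoid homology and $K$-theory spectra. For permutation groups we follow the homological stability strategy of Szymik and Wahl \cite{SW}, Li \cite{Li}, and Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS}. In our setting sets of different dimensions occur together, and the homology does depend on the set.

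Section \ref{prelim} collects background and defines dimension. The spectrum is computed in section \ref{spec}, the semiring in section \ref{semi}, and the homology of permutation groups in section \ref{perm}. Section \ref{appl} contains the applications and the extension to one-based groups.

\section{Preliminaries}\label{prelim}

Throughout, $M$ is a nonzero right module over a unital ring, and definable means definable with parameters. Formal finite disjoint unions of definable sets count as definable sets, since they can be coded in powers of $M$. We write $X+Y$ for a disjoint union, $nX$ for $n$ disjoint copies of $X$, and $X\cong Y$ if there is a definable bijection. Homology has integer coefficients unless indicated otherwise.

\subsection{$K$-theory of symmetric monoidal groupoids}

We regard a symmetric monoidal groupoid $\cE$ as an $E_\infty$-monoid through its classifying space $\B\cE$. Its group completion is a connective spectrum $K(\cE)$. Colimits of spaces, $E_\infty$-monoids and spectra are always homotopy colimits. We use the following standard facts.

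\begin{enumerate}
\item[(K1)] Finite products of $E_\infty$-monoids are also coproducts. Sifted colimits of $E_\infty$-monoids are computed on underlying spaces. Filtered categories and categories with finite coproducts are sifted. The functor $K$ is left adjoint to $\Omega^\infty$, so it preserves colimits. See \cite[\S5.5.8]{HTT}, \cite[\S3.2]{HA} and \cite{GGN}.
\item[(K2)] (Barratt--Priddy--Quillen--Segal \cite{Seg}.) The groupoid of finite families of objects of a groupoid $\cG$ has $K$-theory $\Sigma^\infty_+\B\cG$, naturally in $\cG$. Thus finite sets over a set $S$ give $\Sigma^\infty_+S$, and free $H$-sets with finitely many orbits give $\Sigma^\infty_+\B H$. Restriction to a subgroup of finite index induces the transfer \cite{KP}.
\item[(K3)] (Group completion \cite{MS}.) $H_*(\Omega^\infty K(\cE))\cong H_*(\B\cE)[(\pi_0\cE)^{-1}]$.
\end{enumerate}

Let $\cS$ be the groupoid of definable sets and definable bijections, under disjoint union, and put $K(M)=K(\cS)$. Then $\pi_0\cS=\Def(M)$, and $\pi_nK(M)$ is the group $K_n(M)$ of \cite{BK1}. We write $[X]$ for the class of $X$ in $K_0(M)$.

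\subsection{Model theory of modules}

A \textbf{$pp$-group} is a subgroup of some $M^n$ defined by a positive primitive formula without parameters. A \textbf{$pp$-set} $P$ is a coset of a $pp$-group $P^\circ$; in particular it is nonempty. The index of a $pp$-set $Q\subseteq P$ is $[P^\circ:Q^\circ]$. A \textbf{$pp$-map} is a function between $pp$-sets whose graph is a $pp$-set. It is affine, and its linear part is a $pp$-map. The $pp$-sets are closed under products and nonempty intersections, and under images and nonempty preimages by $pp$-maps. We need two classical results, for which see \cite[Chapter 2]{Pre}.

\begin{theorem}[Baur--Monk]\label{BM}
Every definable subset of $M^n$ is a finite boolean combination of $pp$-sets.
\end{theorem}

\begin{lemma}[Neumann]
If a group is covered by finitely many cosets of subgroups, then it is still covered after the cosets of infinite index are discarded.
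\end{lemma}

\begin{definition}
A subset of a $pp$-set $P$ is \textbf{thin} in $P$ if it is covered by finitely many $pp$-subsets of infinite index. A \textbf{block} in $P$ is a definable set $B\subseteq P$ such that $P\setminus B$ is thin.
\end{definition}

By Neumann's lemma no $pp$-subset of finite index is thin, so blocks are nonempty. Two blocks in $P$ intersect in a block. If $Q\subseteq P$ has finite index, a block in $P$ meets $Q$ in a block in $Q$.

\begin{lemma}\label{hull}
Let $B$ be a block in $P$.
\begin{enumerate}
\item Every $pp$-set containing $B$ contains $P$. Hence $B$ determines $P$, which we call its \textbf{hull} $\overline B$. Two $pp$-maps on $\overline B$ that agree on $B$ are equal.
\item A $pp$-map on $\overline B$ that is injective on $B$ is injective.
\item If $B$ is a finite union of blocks $B_i$, then some $\overline{B_i}$ has finite index in $\overline B$.
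\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $Q\supseteq B$, then $P$ is the union of $P\cap Q$ and a thin set, so $P=P\cap Q$ by Neumann's lemma. For the last claim take $Q$ to be the equalizer.

(2) Let $t$ lie in the kernel of the linear part. The blocks $B$ and $B-t$ have a common point $x$. The points $x,x+t\in B$ have the same image, so $t=0$.

(3) By (1) we have $\overline{B_i}\subseteq P$. If all indices were infinite, $P$ would be thin in itself.
\end{proof}

\begin{lemma}\label{decomp}
Every definable set $X$ has a finite partition into blocks. Given finitely many definable injections $f_i:X\to P_i$ into $pp$-sets, the partition can be chosen so that, on each block $B$, each $f_i$ is the restriction of an injective $pp$-map $\overline B\to P_i$.
\end{lemma}
\begin{proof}
By theorem \ref{BM}, $X$ is a finite disjoint union of sets $P\setminus\bigcup_jQ_j$ with finitely many $pp$-sets $Q_j\subseteq P$. Let $H$ be the intersection of $P^\circ$ with those $Q_j^\circ$ that have finite index. Each coset of $H$ in $P$ either lies in a $Q_j$ of finite index or meets $\bigcup_jQ_j$ in a thin set. This proves the first claim.

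Now partition the graph of a definable injection $f:X\to P$ into blocks $\Gamma$. Both projections are injective on $\Gamma$, hence on $\overline\Gamma$. So $\overline\Gamma$ is the graph of an injective $pp$-map, and the first projection of $\Gamma$ is a block in its domain. This map takes values in $P$ by lemma \ref{hull}(1). Several injections are handled by successive refinement.
\end{proof}

\subsection{Colour classes and dimension}

We write $H\le_fA$ if $H$ is a $pp$-subgroup of finite index in the $pp$-group $A$. We call $A$ \textbf{connected} if this forces $H=A$.

\begin{definition}
A \textbf{virtual embedding} $A\to A'$ of $pp$-groups is an injective $pp$-homomorphism $H\to A'$ with $H\le_fA$. Two of these are identified if they agree on a $pp$-subgroup of finite index. A virtual embedding is a \textbf{virtual isomorphism} if its image has finite index. Let $\cV$ be the groupoid of $pp$-groups and virtual isomorphisms, and put $\Comm(A)=\Aut_\cV(A)$.
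\end{definition}

The isomorphism classes of $\cV$ are the colour classes of \cite{Kub}. We fix a set $\cC$ of representatives, choosing a connected one whenever possible. The \textbf{class} of a block $B$ is the element of $\cC$ virtually isomorphic to $\overline B{}^\circ$.

Write $A\preceq A'$ if there is a virtual embedding $A\to A'$, and $A\ll A'$ if there is one whose image has infinite index. Then $\preceq$ is a preorder, and $A\preceq A'\ll A''\preceq A'''$ implies $A\ll A'''$. For elements of $\cC$, the relation $A\preceq A'$ means that $A=A'$ or $A\ll A'$. Note that $A\ll A$ is possible, as for $A=M=\Z^{(\aleph_0)}$.

\begin{definition}\label{dimdef}
The \textbf{dimension} $\dim X$ of a definable set $X$ is the down-set of $(\cC,\preceq)$ generated by the classes of the blocks contained in $X$. For a down-set $d\subseteq\cC$, let $\cS_d\subseteq\cS$ be the full subgroupoid of sets with $\dim X\subseteq d$, and let $\cV_d\subseteq\cV$ be the full subgroupoid of groups whose class is in $d$.
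\end{definition}

\begin{lemma}\label{dim}
\begin{enumerate}
\item The dimension of a block is generated by its class.
\item $\dim(X\cup Y)=\dim X\cup\dim Y$. In particular, every dimension is a finitely generated down-set.
\item If $X\cong Y$, then $\dim X=\dim Y$.
\item If a definable set $N$ is thin in $P$, then $A\ll P^\circ$ for all $A\in\dim N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from lemma \ref{hull}(1). By lemma \ref{hull}(3), in any finite partition of a block $B$ into blocks, some part has the same class as $B$. For (2), apply this to a partition of $B\subseteq X\cup Y$ into blocks each lying in $X$ or in $Y$. For (3), apply it to a partition of $B\subseteq X$ adapted to the bijection as in lemma \ref{decomp}. For (4), the hull of a block in $N$ cannot have finite index in $P$, because it would then be a union of two thin sets.
\end{proof}

\section{The $K$-theory Spectrum}\label{spec}

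\subsection{Virtual actions}

Let $A$ be a $pp$-group. We define a symmetric monoidal groupoid $\cT_A$. An object is a definable set $X$ with a free definable action $(h,x)\mapsto h+x$ of some $H\le_fA$, having finitely many orbits. Two actions are identified if they agree on a $pp$-subgroup of finite index. A morphism is a bijection that is equivariant for some $H\le_fA$. Morphisms are definable, since they are determined by finitely many values. The monoidal operation is disjoint union.

Transport of actions along virtual isomorphisms makes $A\mapsto\cT_A$ a functor on $\cV$, strictly compatible with the forgetful functors $\cT_A\to\cS$. Put
\[
\Theta(A)=K(\cT_A),\qquad K_A=\Theta(A)_{h\Comm(A)}.
\]
The groupoid $\cT_A$ is the filtered colimit, under restriction, of the groupoids of free definable $H$-sets with finitely many orbits. So (K1) and (K2) give
\begin{equation}\label{theta}
\Theta(A)\simeq\colim_{H\le_fA}\Sigma^\infty_+\B H,
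\end{equation}
with transfers as transition maps. The following is the additive part of the main theorem.

\begin{theorem}\label{main}
For every down-set $d\subseteq\cC$, forgetting the actions induces an equivalence
\[
\bigvee_{A\in d}K_A\ \simeq\ \colim_{\cV_d}\Theta\ \xrightarrow{\ \sim\ }\ K(\cS_d).
\]
In particular, $K_n(M)\cong\bigoplus_{A\in\cC}\pi_nK_A$ for all $n\geq0$.
\end{theorem}

We prove it in the next two subsections, keeping $d$ fixed.

\subsection{Local $K$-theory}

Let $P$ be a $pp$-set. Let $F(P)$ be the group of functions $P\to\Z$ with finite image and definable fibres. A \textbf{band} of $P$ is a commensurability class $\mathbf b$ of $pp$-subgroups of $P^\circ$. Let $F_{\mathbf b}(P)$ be the span of the indicator functions of the $pp$-sets $Q\subseteq P$ with $Q^\circ\in\mathbf b$.

\begin{lemma}\label{functions}
$F(P)=\bigoplus_{\mathbf b}F_{\mathbf b}(P)$.
\end{lemma}
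\begin{proof}
The summands span by theorem \ref{BM} and inclusion-exclusion. Suppose $f_1+\dots+f_r=0$, where $r\geq1$, $0\neq f_i\in F_{\mathbf b_i}(P)$, and the bands are distinct. Each $f_i$ is a finite combination of indicator functions of cosets of a single $H_i\in\mathbf b_i$. Inclusion up to finite index partially orders the bands, and we may assume $\mathbf b_1$ is maximal among the $\mathbf b_i$. Then $[H_1:H_1\cap H_i]$ is infinite for $i>1$. Take a coset $Q$ of $H_1$ on which $f_1$ is a nonzero constant. The supports of $f_2,\dots,f_r$ meet $Q$ in thin sets. So the sum is nonzero somewhere on $Q$, a contradiction.
\end{proof}

Let $\cP$ be the category of $pp$-sets with class in $d$ and injective $pp$-maps. Let $\cP^\sqcup$ be obtained from $\cP$ by freely adding finite coproducts. Its objects are finite families $\bP=\bigsqcup_iP_i$, and a morphism sends each $P_i$ into one member of the target by an injective $pp$-map.

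\begin{definition}
For $X\in\cS_d$, a map $f:X\to\bP$ is \textbf{admissible} if it is definable and is injective on each part of some finite definable partition of $X$.

For $X\in\cT_A$, a map $f:X\to\bP$ is \textbf{admissible} if there is $H\le_fA$ such that, for every $x\in X$, the map $h\mapsto f(h+x)$ is an injective $pp$-map from $H$ into one of the $P_i$.

Let $\cS(\bP)$ and $\cT_A(\bP)$ be the respective groupoids of pairs $(X,f)$ with $f$ admissible. Morphisms are the morphisms of $\cS_d$ or $\cT_A$ that commute with the maps to $\bP$.
\end{definition}

These groupoids are symmetric monoidal under disjoint union, and functorial in $\bP\in\cP^\sqcup$ and $A\in\cV_d$. Forgetting the action gives compatible functors $\cT_A(\bP)\to\cS(\bP)$. The next result is the local form of theorem \ref{main}.

\begin{pro}\label{local}
For every $P\in\cP$, the map $\colim_{A\in\cV_d}K(\cT_A(P))\to K(\cS(P))$ is an equivalence.
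\end{pro}
\begin{proof}
Both spectra are connective, so it is enough to compare their homology.

\emph{The target.} Let $\pi$ be a finite partition of $P$ into nonempty definable sets. A family of finite sets $(S_U)_{U\in\pi}$ gives the object $\bigsqcup_US_U\times U\to P$ of $\cS(P)$. These functors are faithful and compatible with refinement of $\pi$. Every $(X,f)$ arises in this way up to isomorphism: cut $X$ into parts on which $f$ is injective, and let $\pi$ be generated by their images. Every morphism arises after refinement, because a definable bijection $S\times U\to S'\times U$ over $U$ is a definable function from $U$ to the finite set of bijections $S\to S'$.

Hence $K(\cS(P))\simeq\colim_\pi\Sigma^\infty_+\pi$. Its homology is $F(P)$, concentrated in degree $0$. The class of $(X,f)$ is the function $p\mapsto|f^{-1}(p)|$.

\emph{The source.} Let $(X,f)\in\cT_A(P)$. Each $x\in X$ determines a virtual embedding $A\to P^\circ$, namely $h\mapsto f(h+x)-f(x)$, which we call the slope at $x$. The slope is constant on $H$-orbits for small $H$, and morphisms preserve it. So $\cT_A(P)$ is the coproduct, over all virtual embeddings $\phi:A\to P^\circ$, of the symmetric monoidal groupoids $\cT_{A,\phi}$ of objects of constant slope $\phi$. The source is therefore the colimit of $K(\cT_{A,\phi})$ over the groupoid of pairs $(A,\phi)$.

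Two such pairs are isomorphic exactly when their images lie in the same band, and the isomorphism is then unique. Every band of $P$ occurs, because $d$ is a down-set. So the source is a wedge with one summand $K(\cT_{A,\phi})$ for each band $\mathbf b$.

Fix a homomorphism representing $\phi$. Every sufficiently small $H\le_fA$ acts freely on $P$ through $\phi$. The groupoid $\cT_{A,\phi}$ is the filtered colimit of the groupoids of free definable $H$-sets $X$ with finitely many orbits and an equivariant map to $P$. By $X\mapsto X/H$, the latter groupoid is equivalent to that of finite sets over $P/\phi(H)$. Thus
\[
K(\cT_{A,\phi})\simeq\colim_H\Sigma^\infty_+\big(P/\phi(H)\big).
\]
Its homology is $\colim_H\Z[P/\phi(H)]$, concentrated in degree $0$. The map to $F(P)$ sends a coset to its indicator function, so it is injective with image $F_{\mathbf b}(P)$. Lemma \ref{functions} now gives the result.
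\end{proof}

\subsection{Global $K$-theory}

\begin{pro}\label{global}
For $A\in\cV_d$, the forgetful maps
\[
\colim_{P\in\cP}\cS(P)\to\cS_d\qquad\text{and}\qquad\colim_{P\in\cP}\cT_A(P)\to\cT_A
\]
are equivalences of $E_\infty$-monoids.
\end{pro}
\begin{proof}
Write $\cE(-)\to\cE$ for either case. For $\bP=\bigsqcup_iP_i$, the comma category $\cP_{/\bP}$ is the disjoint union of the categories $\cP_{/P_i}$, each of which has a terminal object. Also $\cE(\bP)\simeq\prod_i\cE(P_i)$ is the coproduct of the $\cE(P_i)$. Hence the functor $\cE(-)$ on $\cP^\sqcup$ is the left Kan extension of its restriction to $\cP$, and we may take the colimit over $\cP^\sqcup$ instead. By (K1) this colimit is computed in spaces.

The functor $\cE(\bP)\to\cE$ is a covering of groupoids. Its fibre over $X$ is the set of admissible maps $X\to\bP$. Colimits of spaces commute with base change. So the homotopy fibre of $\colim_{\bP}\B\cE(\bP)\to\B\cE$ over $X$ is the classifying space of the following category $\mathcal I_X$. Its objects are the admissible maps $f:X\to\bP$, and a morphism $f\to f'$ is a morphism $u$ of $\cP^\sqcup$ with $uf=f'$.

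\textbf{Claim.} Any finite set of objects of $\mathcal I_X$ receives morphisms from a single object $c$ with the property that $uc=vc$ implies $u=v$.

For $\cE=\cS_d$, use lemma \ref{decomp} to partition $X$ into blocks $B_k$ on which each given map extends to an injective $pp$-map from $\overline{B_k}$ into one member of its target. Take for $c$ the inclusion $X\to\bigsqcup_k\overline{B_k}$. It has the required property by lemma \ref{hull}(1).

For $\cE=\cT_A$, choose $H\le_fA$ witnessing the admissibility of all the given maps. A choice of orbit representatives gives an equivariant bijection $c:X\to\bigsqcup_kH$, through which they all factor. It has the required property because it is surjective.

The claim shows that $\mathcal I_X$ is nonempty, that any two objects receive morphisms from a common object, and that any two parallel morphisms can be equalized. So $\mathcal I_X$ is cofiltered, and its classifying space is contractible.
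\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Since $K$ preserves colimits, proposition \ref{global} identifies the map in the theorem with
\[
\colim_{A\in\cV_d}\ \colim_{P\in\cP}K(\cT_A(P))\longrightarrow\colim_{P\in\cP}K(\cS(P)).
\]
Interchange the colimits on the left and apply proposition \ref{local}.
\end{proof}

We spell out degree $0$. Give a free $H$-set with $k$ orbits the volume $k/[A:H]$. By \eqref{theta}, volume identifies $\pi_0\Theta(A)$ with
\[
\Lambda_A=\bigcup_{H\le_fA}[A:H]^{-1}\Z\subseteq\Q.
\]
An element $g\in\Comm(A)$ represented by an isomorphism $H\to H'$ acts on $\Lambda_A$ as multiplication by $\delta(g)=[A:H]/[A:H']$. We call $A$ \textbf{unimodular} if the homomorphism $\delta:\Comm(A)\to\Q_{>0}$ is trivial. Put
\[
\cR(A)=\pi_0K_A=\Lambda_A\Big/\sum_g(\delta(g)-1)\Lambda_A.
\]

\begin{cor}\label{K0}
$K_0(\cS_d)=\bigoplus_{A\in d}\cR(A)$, and this group injects into $K_0(M)$. Consequently, if $U,U'\in\cS_d$ and $[U]=[U']$, then $U+Z\cong U'+Z$ for some $Z\in\cS_d$.
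\end{cor}

For $d=\cC$ this is the additive content of Kuber's theorem. We write $[X]_A$ for the component of $[X]$ in $\cR(A)$. A $pp$-set $P$ of class $A$ underlies a nonempty object of $\cT_A$. So $[P]$ lies in $\cR(A)$ and is represented by a positive number.

\subsection{Multiplicative structure}

Cartesian product makes $\cV$ symmetric monoidal, and it gives functors $\cT_A\times\cT_{A'}\to\cT_{A\times A'}$.

\begin{theorem}\label{mult}
These functors make $\colim_\cV\Theta$ an $E_\infty$-ring spectrum, and the equivalence $\colim_\cV\Theta\to K(M)$ is a map of $E_\infty$-ring spectra.
\end{theorem}
\begin{proof}
We use two general results. First, taking $K$ of the groupoid of isomorphisms is a lax symmetric monoidal functor from categories with finite coproducts to spectra \cite[\S8]{GGN}. Here multilinear functors are those preserving finite coproducts in each variable. Second, the colimit of a lax symmetric monoidal functor to spectra is an $E_\infty$-ring, and a monoidal transformation to a constant $E_\infty$-ring induces an $E_\infty$-map on the colimit \cite[\S2]{AB}.

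Enlarge $\cS$ by allowing all definable maps, and enlarge $\cT_A$ by allowing all maps that are equivariant for some $H\le_fA$. The isomorphisms are unchanged, and disjoint union becomes the coproduct. The product functors are natural in $A$ and $A'$ and preserve finite coproducts in each variable. The associativity, symmetry and unit bijections of the cartesian product are equivariant. Thus $A\mapsto\cT_A$ is lax symmetric monoidal, and forgetting the action is a monoidal transformation to the constant functor $\cS$. The two results now apply.
\end{proof}

\section{The Grothendieck Semiring}\label{semi}

\subsection{Rigid classes}

For $A,A'\in\cC$, write $A\lhd A'$ if either $A\ll A'$, or $A=A'$ and $A$ is not unimodular. Note that $A\lhd A'\preceq A''$ implies $A\lhd A''$.

\begin{definition}
Let $d$ be a finitely generated down-set. An element $A\in d$ is \textbf{rigid in $d$} if there is no $A'\in d$ with $A\lhd A'$. The set of non-rigid elements of $d$ is denoted by $d^\circ$.
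\end{definition}

If $A$ is rigid and $A\preceq A'\in d$, then $A=A'$. So $d^\circ$ is a down-set, and the rigid classes belong to every generating set of $d$. Moreover,
\begin{equation}\label{mingen}
\text{a non-rigid member $A$ of a minimal generating set of $d$ satisfies $A\lhd A$.}
\end{equation}
Indeed, $A\lhd A'$ for some generator $A'$, and minimality forces $A'=A$.

Let $A$ be rigid in $d$, so that $\cR(A)=\Lambda_A\subseteq\Q$. For a block $B\in\cS_d$ we have $\overline B\setminus B\in\cS_{d^\circ}$ by lemma \ref{dim}(4). Hence $[B]_A=[\overline B]_A$, which is positive if $B$ has class $A$ and zero otherwise. Therefore
\begin{equation}\label{positive}
[X]_A\geq0\text{ for }X\in\cS_d,\qquad\text{and}\qquad[X]_A>0\iff A\in\dim X.
\end{equation}

\begin{theorem}\label{semiring}
The map $X\mapsto(\dim X,[X])$ is a bijection from $\Def(M)$ onto the set of pairs $(d,x)$ such that $d\subseteq\cC$ is a finitely generated down-set, $x\in\bigoplus_{A\in d}\cR(A)$, and $x_A>0$ for every $A$ rigid in $d$. The semiring operations are
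\[
(d,x)+(e,y)=(d\cup e,x+y),\qquad(d,x)(e,y)=(de,xy),
\]
where $de$ is the down-set generated by the classes of $A\times A'$ for $A\in d$ and $A'\in e$.
\end{theorem}

\subsection{Absorption}

\begin{lemma}\label{absorb}
Let $Z$ be a block of class $A$, and suppose that $A\lhd A'\in\dim X$. Then $X\cong X'+Z$ with $\dim X'=\dim X$. The same conclusion holds for every definable set $Z$ with $\dim Z\subseteq(\dim X)^\circ$.
\end{lemma}
\begin{proof}
The second statement follows from the first by removing one block at a time. For the first, we may enlarge $A'$ so that it is the class of a block in $X$. After shrinking that block and applying a $pp$-bijection, we may assume it is a block $B$ in the group $A'$. It suffices to embed $Z$ in $B$ so that the complement of the image contains a block of class $A'$.

\textbf{Case I: $A\ll A'$.} The hull $\overline Z$ is isomorphic to finitely many copies of a $pp$-subgroup $C$ of infinite index in $A'$. So $Z$ is isomorphic to a subset $N$ of finitely many cosets of $C$ in $A'$. Cover $A'\setminus B$ by $pp$-subsets $Q_1,\dots,Q_m$ of infinite index. The set
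\[
S=(N-N)\cup Q_1^\circ\cup\dots\cup Q_m^\circ
\]
is thin and symmetric. By Neumann's lemma we can successively choose $t_0,\dots,t_m\in A'$ with $t_i-t_j\notin S$ for $i\ne j$.

For $x\in N$, each $Q_l$ contains at most one of the $m+1$ points $x+t_j$, so one of these points lies in $B$. Send $x$ to the first such point. This map is definable. It is injective because the sets $N+t_j$ are pairwise disjoint. Its image is thin, so the complement of the image in $B$ is a block in $A'$.

\textbf{Case II: $A=A'$ is not unimodular.} The set $Z$ embeds in $kA$ for some $k$. Since $\delta$ is nontrivial, there are $pp$-isomorphic $H,H'\le_fA$ with $k[A:H]<[A:H']$. Now $kA$ is isomorphic to $k[A:H]$ copies of $H'$. Hence $Z$ is isomorphic to a set $Z_1\subseteq A$ that misses some coset $Q$ of $H'$.

Leave $Z_1\cap B$ in place. The thin set $Z_1\setminus B$ is a finite disjoint union of blocks whose classes are $\ll A$. By case I these blocks can be moved, one after another, into the block $Q\cap B$, so that the unused part of $Q\cap B$ still contains a block of class $A$.
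\end{proof}

\subsection{Computation of the semiring}

\begin{proof}[Proof of theorem \ref{semiring}]
By lemma \ref{dim}, corollary \ref{K0} and \eqref{positive}, the map is well defined, is additive, and takes values in the stated set. The formula for products holds because a product of blocks is a block in the product of their hulls.

\emph{Injectivity.} Let $\dim X=\dim Y=d$ and $[X]=[Y]$. We first find decompositions
\begin{equation}\label{common}
X\cong C+U,\qquad Y\cong C+U',\qquad\dim C=d,\qquad U,U'\in\cS_{d^\circ}.
\end{equation}
Partition $X$ and $Y$ into blocks, and let $A$ be rigid in $d$. After subdividing, we may assume that all the blocks of class $A$ have hulls $pp$-isomorphic to one subgroup $H\le_fA$. Each contributes $1/[A:H]$ to the $A$-component, so $X$ and $Y$ have the same positive number of them. Pair them off and regard each pair as two blocks in $H$. Put their intersection into $C$, and put the two thin remainders into $U$ and $U'$. Do this for all rigid $A$, and put the blocks of non-rigid class into $U$ and $U'$.

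At this stage $\dim C$ is generated by the rigid classes. Fix a minimal generating set of $d$ and let $A$ be a non-rigid member. By minimality $A\notin\dim C$, so $A$ lies in both $\dim U$ and $\dim U'$. By \eqref{mingen} and lemma \ref{absorb}, we can split a copy of $A$ off each of $U$ and $U'$ without changing their dimensions, and move it into $C$. Doing so for every such $A$ gives \eqref{common}.

Now $[U]=[U']$. By corollary \ref{K0}, $U+Z\cong U'+Z$ for some $Z\in\cS_{d^\circ}$. By lemma \ref{absorb}, $C\cong C'+Z$ for some $C'$. Hence
\[
X\cong C'+Z+U\cong C'+Z+U'\cong Y.
\]

\emph{Surjectivity.} Let $(d,x)$ be as in the statement. Let $C$ be the disjoint union of an object of $\cT_A$ of volume $x_A$ for each rigid $A$, together with the non-rigid members of a finite generating set of $d$. Then $\dim C=d$, and $x-[C]=[U]-[Z]$ for some $U,Z\in\cS_{d^\circ}$. Lemma \ref{absorb} gives $C\cong C'+Z$ with $\dim C'=d$. The set $C'+U$ maps to $(d,x)$.
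\end{proof}

\begin{cor}\label{subtract}
Suppose that $\dim Y=d$, that $Z\in\cS_d$, and that $[Z]_A<[Y]_A$ for all $A$ rigid in $d$. Then $Y\cong Y'+Z$ with $\dim Y'=d$.
\end{cor}
\begin{proof}
Take for $Y'$ a set with invariants $(d,[Y]-[Z])$.
\end{proof}

\section{Groups of Definable Permutations}\label{perm}

\subsection{Isolated classes}

Let $D$ be a definable set, let $d=\dim D$, and let $\Aut(D)$ be the group of definable permutations of $D$. We call $A\in d$ \textbf{isolated} if it is rigid in $d$ and connected. In that case $\Lambda_A=\Z$, so $k_A=[D]_A$ is a positive integer. The non-isolated classes form a down-set $d'$ containing $d^\circ$. Let $\Aff(A)=A\rtimes\Aut_{pp}(A)$ be the group of bijective $pp$-maps $A\to A$, and put
\[
L=\prod_{A\text{ isolated}}\Aff(A)\wr\Sigma_{k_A}.
\]

\begin{theorem}\label{homology}
For every definable set $D$,
\[
H_*(\Aut(D))\cong H_*\Big(\B L\times\Omega^\infty_0\bigvee_{A\in d'}K_A\Big),
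\]
where $\Omega_0^\infty$ denotes the base point component of the infinite loop space. In particular,
\[
\Aut(D)^{ab}\cong L^{ab}\oplus\bigoplus_{A\in d'}\pi_1K_A.
\]
\end{theorem}

We first show that adding objects of $\cS_{d'}$ to $D$ does not change the homology. We then compute the homology in the limit.

\subsection{Stability}

Fix a set $X_0$ of dimension $d$ and a block $Z$ of class $A\in d$. Put $X_n=X_0+nZ$ and $G_n=\Aut(X_n)$. We define an augmented semisimplicial set $W$. For $p\geq-1$, a $p$-simplex is a $(p+1)$-tuple of definable injections $Z\to X_n$ with pairwise disjoint images, such that the complement of the union of the images has dimension $d$. The face maps delete entries. Define $c_{-1}=1$ and $c_p=(p+1)(c_{p-1}+1)+1$.

\begin{lemma}\label{acyclic}
If $n\geq c_q$, the augmented chain complex of $W$ is exact in degrees at most $q$.
\end{lemma}
\begin{proof}
\textbf{Case I: $A\lhd A'$ for some $A'\in d$.} Let $W'\subseteq W$ be a finite augmented subcomplex. The images of its vertices generate a finite boolean algebra of subsets of $X_n$. For each atom $a$ with $A'\in\dim a$, lemma \ref{absorb} gives an injection $v_a:Z\to a$ with $\dim(a\setminus v_a(Z))=\dim a$. No $v_a$ is a vertex of $W'$, since its image is a proper nonempty subset of an atom. Order the $v_a$ linearly.

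For $\sigma\in W'$, let $J_\sigma$ be the set of those $v_a$ for which $a$ is disjoint from the images of the entries of $\sigma$. This set is nonempty, because the complement of these images is a union of atoms and has dimension $d$. Consider all concatenations $(\sigma,\tau)$, where $\sigma\in W'$ and $\tau$ is a possibly empty increasing sequence in $J_\sigma$. By the choice of the $v_a$, they are simplices of $W$, and they form a subcomplex containing $W'$.

Filter its augmented chain complex by the length of $\sigma$. Each graded piece is a direct sum of shifted augmented chain complexes of full simplices on the nonempty sets $J_\sigma$, so it is exact. Thus every finite subcomplex of $W$ lies in an acyclic one, and $W$ is acyclic.

\textbf{Case II: $A$ is rigid in $d$.} We use a crude form of the common neighbour criterion for acyclicity; compare \cite{Mes}. By \eqref{positive}, $[X_n]_A>n[Z]_A$. Take $r\le n$ vertices, whose images may overlap, and let $Y$ be the complement of the union of the images. Then $[Y]_A>(n-r)[Z]_A\geq0$. So $\dim Y$ contains $A$, and hence contains $\dim Z$. Since $d=\dim Y\cup\dim Z$, we get $\dim Y=d$.

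If $r\le n-1$, corollary \ref{subtract} provides an injection $v:Z\to Y$. By the previous paragraph, $(v,\sigma)$ is a simplex whenever $\sigma$ is a simplex on the $r$ given vertices. Coning with $v$ shows that every cycle involving at most $n-1$ vertices bounds a chain involving at most one more vertex.

By induction on $p\le q$, we choose for each $p$-simplex $\sigma$ a chain $s\sigma$, involving at most $c_p$ vertices, such that $\partial s\sigma=\sigma-s\partial\sigma$. This is possible because $\sigma-s\partial\sigma$ is a cycle involving at most $c_p-1\le n-1$ vertices. Every cycle $z$ of degree at most $q$ then equals $\partial sz$.
\end{proof}

\begin{lemma}\label{range}
There are integers $N(q)$, independent of $X_0$ and $Z$, such that $H_q(G_{n-1})\to H_q(G_n)$ is an isomorphism for $n\geq N(q)$.
\end{lemma}
\begin{proof}
This is Quillen's stability argument. Put $N(-1)=0$ and $N(q)=\max\{c_q,N(q-1)+q+3\}$. We use induction on $q$, and we let $n\geq N(q)$.

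For $p\le n-1$, the complement of the images of a $p$-simplex is isomorphic to $X_{n-p-1}$ by theorem \ref{semiring}. So $G_n$ is transitive on $p$-simplices. The simplex formed by the last $p+1$ copies of $Z$ has stabilizer $G_{n-p-1}$. The spectral sequence for the action of $G_n$ on the augmented chain complex of $W$ therefore has
\[
E^1_{p,j}=H_j(G_{n-p-1})\qquad(-1\le p\le n-1).
\]
By lemma \ref{acyclic}, it converges to zero in total degrees at most $q$.

The faces of the chosen simplex differ by permutations of the last $p+1$ copies of $Z$, which centralize $G_{n-p-1}$. Hence $d^1:E^1_{p,j}\to E^1_{p-1,j}$ is the stabilization map for even $p$ and zero for odd $p$. By induction, $E^2_{p,j}=0$ for $j<q$ and $p\le q+1$. So no later differential affects $E^2_{-1,q}$ or $E^2_{0,q}$, and both groups vanish. They are the cokernel and the kernel of $H_q(G_{n-1})\to H_q(G_n)$.
\end{proof}

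\begin{pro}\label{stable}
If $\dim X=d$ and $Z\in\cS_{d'}$, then $\Aut(X)\to\Aut(X+Z)$ is a homology isomorphism.
\end{pro}
\begin{proof}
Fix $q$ and put $n=N(q)$. A rigid class $A$ that is not isolated has no connected $pp$-subgroup of finite index, so it has $pp$-subgroups of arbitrarily large finite index. We can therefore partition $Z$ into blocks $B$ with $n[B]_A<[X]_A$ for every rigid $A$. These inequalities persist as blocks are added to $X$, so we may assume that $Z$ is one such block. By corollary \ref{subtract}, $X\cong X_0+nZ$ with $\dim X_0=d$. The map in question is then $G_n\to G_{n+1}$, which is an isomorphism on $H_q$ by lemma \ref{range}.
\end{proof}

\subsection{Computation of the homology}

\begin{proof}[Proof of theorem \ref{homology}]
Choose a family $(Z_i)_{i\in I}$ in $\cS_{d'}$ in which every isomorphism class occurs infinitely often. For a definable set $Y$, form the directed union
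\[
G(Y)=\bigcup_{J\subseteq I\text{ finite}}\Aut\Big(Y+\sum_{i\in J}Z_i\Big).
\]
By proposition \ref{stable}, $H_*(\Aut(D))\cong H_*(G(D))$. For $U\in\cS_{d'}$, fact (K3) identifies $H_*(G(U))$ with the homology of the component of $U$ in $\Omega^\infty K(\cS_{d'})$. The inclusion $G(\emptyset)\to G(U)$ corresponds to translation by $U$, so it is a homology isomorphism.

Let $E=\sum_{A\text{ isolated}}k_AA$, so that $L\le\Aut(E)$. We can partition $D$ into a set in $\cS_{d'}$ and, for each isolated $A$, exactly $k_A$ blocks with hulls $pp$-isomorphic to $A$. Completing these blocks to their hulls gives $D+Z\cong E+Z'$ with $Z,Z'\in\cS_{d'}$. Reindexing the family $(Z_i)$ then gives $G(D)\cong G(E)$.

We next construct a retraction $\rho:G(E)\to L$, as is done for vector spaces in \cite{BK1}. Let $g\in G(E)$, and let $P$ be one of the copies of an isolated $A$ in $E$. Partition $P$ into blocks on each of which $g$ is the restriction of an injective $pp$-map and takes values in a single summand. Since $A$ is connected, lemma \ref{hull}(3) shows that one of these blocks has hull $P$. It is unique, because any two blocks in $P$ meet.

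The image of this block has class $A\notin d'$, so it lies in one of the copies $P'$ making up $E$. Its hull has finite index in $P'$, because $A$ is rigid. It equals $P'$, because $P'$ is a copy of a connected group. Thus, outside a thin subset of $P$, the map $g$ agrees with a unique $pp$-bijection $P\to P'$. Distinct $P$ give distinct $P'$, again because two blocks in $P'$ meet. These bijections form an element $\rho(g)\in L$.

The map $\rho$ is a homomorphism and is the identity on $L$. Its kernel is the directed union of the groups $G(U)$, where $U\subseteq E$ is definable and thin in each copy. Every such $U$ lies in $\cS_{d'}$. Hence $G(\emptyset)\to\ker\rho$ is a homology isomorphism.

The inclusion $L\times G(\emptyset)\to G(E)$ is therefore a map of extensions with quotient $L$ that is a homology isomorphism on kernels. By the Lyndon--Hochschild--Serre spectral sequence, it is a homology isomorphism. The result follows from the K\"unneth theorem and theorem \ref{main} for $d'$.
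\end{proof}

\section{Applications}\label{appl}

\subsection{The case $T=T^{\aleph_0}$}

The condition $T=T^{\aleph_0}$ says that every $pp$-group is connected. Let $\cG$ be the groupoid of $pp$-sets and $pp$-bijections under cartesian product, so that $\pi_0\cG=\overline{\mathcal X}^*$. Kuber's monoid ring lifts to a monoid ring over the sphere spectrum.

\begin{cor}\label{special}
If $T=T^{\aleph_0}$, the inclusion $\cG\to\cS$ induces an equivalence of $E_\infty$-ring spectra $\Sigma^\infty_+\B\cG\simeq K(M)$. Hence
\[
K_n(M)\cong\bigoplus_{A\in\cC}\pi_n^s\big(\B\Aff(A)_+\big),\qquad K_1(M)\cong\bigoplus_{A\in\cC}\big(\Z/2\oplus\Aff(A)^{ab}\big).
\]
\end{cor}
\begin{proof}
The inclusion is symmetric monoidal for cartesian product, so it induces an $E_\infty$-map. Each $\cT_A$ is equivalent to the groupoid of finite families of definable $A$-torsors. By (K2), $\colim_\cV\Theta$ is obtained by applying $\Sigma^\infty_+\B$ to the groupoid of pairs consisting of a $pp$-group and a definable torsor under it. The functor $P\mapsto(P^\circ,P)$ is an equivalence from $\cG$ to this groupoid. Now apply theorem \ref{main}.
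\end{proof}

For an infinite vector space $V$ over a division ring $F$, we obtain
\[
K(V)\simeq\bigvee_{n\geq0}\Sigma^\infty_+\B\big(V^n\rtimes GL_n(F)\big).
\]
In degree $1$ this recovers the formula of \cite{BK1,BK2}. It also covers the case $F=\mathbb F_2$, which is excluded there. In that case $\Aff(V)=V$, while $\Aff(V^n)^{ab}=GL_n(\mathbb F_2)^{ab}$ for $n\geq2$. So
\[
K_1(V_{\mathbb F_2})\cong V\oplus\bigoplus_{\mathbb N}\Z/2.
\]
This group has cardinality $|V|$. Hence elementarily equivalent modules can have non-isomorphic groups $K_1$.

\subsection{The integers}

For $M=\Z_\Z$, every subgroup of $\Z^n$ is a $pp$-group. So $\cC=\{\Z^n:n\geq0\}$ and $\Comm(\Z^n)=GL_n(\Q)$. Let $\Z^{\mathrm{sgn}}$ denote $\Z$ with $GL_n(\Q)$ acting by the sign of the determinant. Computations similar to the next one occur in groupoid homology \cite{BKT}.

\begin{cor}
The summand $K_{\Z^n}$ of $K(\Z_\Z)$ is $(n-1)$-connected, and
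\[
H_i(K_{\Z^n})\cong H_{i-n}(GL_n(\Q);\Z^{\mathrm{sgn}}).
\]
Consequently $K_1(\Z_\Z)\cong(\Z/2)^2$, and $\Aut(D)^{ab}\cong(\Z/2)^2$ for every infinite definable set $D$.
\end{cor}
\begin{proof}
The subgroups $m\Z^n$ are cofinal in \eqref{theta}. Identify $H_j(m\Z^n)$ with $\bigwedge^j\Z^n$ by scaling. The inclusion $m\Z^n\to\Z^n$ induces multiplication by $m^j$, and its composite with the transfer is multiplication by $m^n$. So the transfer is multiplication by $m^{n-j}$.

It follows that $H_n(\Theta(\Z^n))=\Z^{\mathrm{sgn}}$ and that the higher homology vanishes. For $j<n$, the group $H_j(\Theta(\Z^n))$ is a rational vector space on which the central element $2\in GL_n(\Q)$ acts by $2^{j-n}\ne1$. A central element acts trivially on group homology, so $GL_n(\Q)$ has no homology with these coefficients. The homotopy orbit spectral sequence gives the formula.

The Hurewicz theorem now gives the connectivity, and it gives $\pi_1K_\Z=\Z/2$. The summand for $n=0$ is the sphere spectrum, which contributes a second $\Z/2$. Finally, $\Z^n$ is not unimodular for $n\geq1$. So the dimension of an infinite set contains $0$ and $\Z$ and has no rigid class, and theorem \ref{homology} applies with $L$ trivial.
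\end{proof}

The arXiv version of \cite{BK1} states that $K_1(\Z_\Z)$ is an infinite direct sum of copies of $\Z/2$. One can see directly why the obvious candidates for further generators vanish. The interchange of two copies of $\Z^n$ for $n\geq1$, and a coordinate reflection of $\Z^n$ for $n\geq2$, both have the form $g\times\mathrm{id}_\Z$. Their classes in the $K_0$-module $K_1$ are thus multiples of $[\Z]$, and $[\Z]=0$ because $\Z\cong\Z\sqcup\Z$.

\subsection{The pigeonhole principle}

Kuber's nontriviality theorem says that infinite modules satisfy the onto pigeonhole principle. We can now decide when the full principle holds.

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item The semiring $\Def(M)$ is cancellative.
\item Every definable injection of a definable set into itself is surjective.
\item Every $pp$-group $A$ is unimodular, and none satisfies $A\ll A$.
\end{enumerate}
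\end{cor}
\begin{proof}
Under (1), $X\cong X+Y$ forces $Y=\emptyset$, which gives (2). If (3) fails, then $A\lhd A$ for some $A\in\cC$, and lemma \ref{absorb} with $X=Z=A$ contradicts (2). Under (3), every dimension is generated by its rigid classes, by \eqref{mingen}. By \eqref{positive}, $\dim X$ is then generated by $\{A:[X]_A\neq0\}$. So $\Def(M)\to K_0(M)$ is injective by theorem \ref{semiring}, which gives (1).
\end{proof}

\subsection{One-based groups}

Kuber \cite{Kub} asks for other structures whose Grothendieck rings can be computed in a similar way. Let $G$ be an infinite one-based stable group, possibly with additional structure. Hrushovski and Pillay \cite{HP} proved that $G$ has a definable abelian subgroup $M$ of finite index, and that every definable subset of $G^n$ is a finite boolean combination of cosets of definable subgroups.

\begin{cor}
Theorems \ref{main}, \ref{mult}, \ref{semiring} and \ref{homology} hold for $G$, with the definable subgroups of the powers of $M$ in place of $pp$-groups. In particular, the sphere spectrum is a summand of $K(G)$, and $K_0(G)\ne0$.
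\end{cor}
\begin{proof}
The set $G$ is in definable bijection with finitely many copies of $M$. So $G$ and $M$, with its induced structure, have equivalent groupoids of definable sets. Our proofs use only the commutativity of $M$, the closure properties of $pp$-sets, and theorem \ref{BM}. All of these hold for cosets of definable subgroups of the powers of $M$. The summand indexed by the trivial group is the sphere spectrum.
\end{proof}

\subsection{Remarks and questions}

As in \cite{Kub,BK1}, our definable sets are subsets of powers of $M$, and quotients by definable equivalence relations are not included. Quotients such as the symmetric square of $M$ introduce actions of finite groups, which our summands do not record.

\begin{que}
Is there an analogue of theorem \ref{main} for $M^{eq}$, indexed by quotients of $pp$-groups equipped with actions of finite groups?
\end{que}

\end{document}
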